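\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsfonts,fullpage}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ai}{\ensuremath{A_\infty}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ann}{\mathfrak{a}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\val}{val}

\begin{document}
\begin{abstract}
Kontsevich's construction assigns cohomology classes on the moduli spaces $\M_{g,n}$ to a finite dimensional $\ai$-algebra with an even invariant inner product. We compute these classes, for an arbitrary algebra, in all degrees $k$ with $2k<2g-2+n$. In this range they depend only on the simple direct factors of the algebra. We obtain a necessary and sufficient condition for two algebras to have the same classes there, and show that the classes of all algebras together span exactly the polynomials in the $\kappa$-classes. In particular the construction misses some even cohomology classes. The range in our formula is optimal in every genus $g\geq 2$.
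\end{abstract}
\title{Characteristic classes of $\ai$-algebras in low degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$\ai$-algebra, graph homology, moduli space of curves, Miller-Morita-Mumford classes, invariant theory.}
\maketitle
\tableofcontents

\section{Introduction}

In \cite{Kon} Kontsevich explained how a finite dimensional $\ai$-algebra $A$ with an even invariant inner product, also called a \emph{symplectic} $\ai$-algebra, determines a cycle in the ribbon graph complex. This gives classes $Z_A^k\in H^k(\M_{g,n})$ for all $n\geq 1$. For his family of one-dimensional algebras they were identified by Igusa \cite{Ig1}, \cite{Ig2} and Mondello \cite{Mon}: they span the polynomials in the $\kappa$-classes.

Much less is known about a general algebra. Hamilton and Lazarev \cite{HL} showed that the classes are homotopy invariant, and Amorim and Tu \cite{AT} showed that tensor products of algebras go to cup products of classes. The theorem of \cite{HL} was offered as a partial answer to the question of when two algebras have the same classes. Its converse fails, as is pointed out there. A companion question is which cohomology classes can be reached by the construction at all.

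We answer both questions, with no hypothesis on the algebra, in the range
\begin{equation}\label{range}
2k<2g-2+n.
\end{equation}
Each direct factor of the associative algebra $(A,m_2)$ which is a matrix superalgebra carries a deformation of its product of the kind considered by Kontsevich. The parameters of the factors of nonzero superdimension form a finite list, which we call the \emph{spectrum} of $A$. Theorem \ref{thm_formula} gives a closed formula for $Z_A^k$ in the range \eqref{range} in terms of the spectrum. Theorem \ref{thm_converse} says that two algebras have the same classes in this range if and only if they have the same spectrum. It follows that in this range the classes of all algebras span no more than those of the one-dimensional ones. For instance, $\psi_1+\ldots+\psi_n$ is not a linear combination of characteristic classes when $g\geq 3$.

The range \eqref{range} is larger than Harer's stable range, which ends near $k=2g/3$. When $n\geq 2g-1$ it contains every degree in which the tautological ring is nonzero. It cannot be enlarged: in Theorem \ref{thm_sharp} we exhibit a two-dimensional algebra for which the formula fails with $2k=2g-2+n$, in every genus $g\geq 2$. We do not determine the classes outside \eqref{range}. In particular we leave open whether they are always polynomials in the $\kappa$-classes.

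The semisimple part of our formula is an open counterpart of Teleman's classification of semisimple field theories \cite{Tel}, and follows easily from the work of Igusa and Mondello. The main point is that the rest of the algebra contributes nothing. To see this we use the Hilbert-Mumford criterion, in the form with a character introduced by King \cite{King}, to put a grading on the algebra which is adapted to the nonvanishing graphs of lowest relative degree. The $\ai$-relation then forces a gap in the weights, and an extremal argument shows that the gap cannot be crossed. The proof of optimality uses a degenerating family of semisimple algebras to produce tautological relations, an idea borrowed from Pandharipande, Pixton and Zvonkine \cite{PPZ}.

The paper is arranged in the following way. Section \ref{sec_graph} recalls the construction and the known results that we need. Section \ref{sec_normal} decomposes an arbitrary algebra into summands of three kinds. Section \ref{sec_feynman} proves the vanishing theorem for the summands of the third kind. The main results are deduced in section \ref{sec_classes}, and section \ref{sec_sharp} shows that the range is optimal.

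\subsection{Notation and conventions}

The ground field is $\C$, and cohomology has complex coefficients. Vector spaces, algebras and ideals are $\mathbb{Z}/2$-graded. Algebras are finite dimensional and need not have a unit.

By a \emph{symplectic $\ai$-algebra} we mean a minimal $\ai$-algebra $A$, with operations $m_r$ of parity $r$ for $r\geq 2$, and an even nondegenerate graded symmetric form $\langle-,-\rangle$ such that the forms
\[ h_r(a_1,\ldots,a_r):=\langle m_{r-1}(a_1,\ldots,a_{r-1}),a_r\rangle,\qquad r\geq 3, \]
are cyclically invariant in the graded sense. Isomorphisms are symplectic $\ai$-isomorphisms as in \cite{HL}. Signs and orientations are those of \cite{Ig2}. The product $ab:=m_2(a,b)$ is associative, and the $\ai$-relation with four arguments reads
\begin{equation}\label{cocycle}
f\,m_3(a,b,c)=\pm m_3(fa,b,c)\pm m_3(f,ab,c)\pm m_3(f,a,bc)\pm m_3(f,a,b)\,c.
\end{equation}
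The signs depend only on parities, and the first is $+$ when $f$ is even.

We write $J$ for the radical of the associative algebra $A$. The quotient $A/J$ is a product of simple superalgebras. By \cite{Wall} each of these is either a matrix superalgebra $\End(\C^{p|q})$ or of the form $Q(r):=\End(\C^r)\otimes\C[\xi]/(\xi^2-1)$ with $\xi$ odd.

Throughout, $n\geq 1$ and $e:=2g-2+n>0$. For a partition $\lambda$ and a sequence $y=(y_1,y_2,\ldots)$ we put $y^\lambda:=\prod_i y_{\lambda_i}$.

\section{Graph homology and the moduli spaces of curves}\label{sec_graph}

This section fixes notation for partition functions and records the results from the literature which will be used later.

\subsection{Partition functions}

Let $\Gamma$ be a connected ribbon graph of genus $g$ with $n$ boundary components and all vertices at least trivalent. If it has $V$ vertices and $E$ edges, then $E-V=e$. Its \emph{degree} is $k:=\sum_v(\val(v)-3)$.

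Given an orientation of $\Gamma$, its \emph{amplitude} is found by placing $h_r$ at each $r$-valent vertex and contracting along the edges with the inverse of the inner product. The amplitudes of the graphs of degree $k$ define a class
\[ Z_A^k\in H^k(\M_{g,n})^{S_n}. \]
The characteristic class of \cite{HL} is the exponential of the sum of these classes over all $g$, $n$ and $k$, so it carries the same information. As our graphs are connected, $Z^k_{A\oplus B}=Z^k_A+Z^k_B$.

\begin{theorem}[{\cite[\S 6]{HL}}]\label{thm_HL}
If $A$ and $B$ are isomorphic, then $Z_A^k=Z_B^k$ for all $g$, $n$ and $k$.
\end{theorem}

\subsection{Kontsevich's examples}

\begin{defi}
Let $\theta\in\C^\times$ and let $y=(y_1,y_2,\ldots)$ be a sequence of complex numbers. We denote by $K_{p|q}(\theta,y)$ the algebra $\End(\C^{p|q})$ with
\[ \langle a,b\rangle=\theta^{-1}\str(ab),\qquad m_{2j+2}(a_1,\ldots,a_{2j+2})=y_j\,a_1\cdots a_{2j+2}\quad(j\geq 1), \]
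and with $m_r=0$ for odd $r$.
\end{defi}

For a partition $\lambda$ of $j$, let $W_\lambda\in H^{2j}(\M_{g,n})$ be the class of the Witten-Kontsevich cycle. This cycle consists of the graphs which have vertices of valency $2\lambda_i+3$ and are otherwise trivalent. The algebras $K_{1|0}(\theta,y)$ are Kontsevich's examples, whose amplitudes are written out in \cite[\S 1]{Ig2}. Passing to matrices multiplies an amplitude by $\str(1)=p-q$ for each boundary component. Hence for $A=K_{p|q}(\theta,y)$ the odd classes vanish and
\begin{equation}\label{simpleformula}
Z_A^{2j}=(p-q)^n\,\theta^{e}\sum_{\lambda\vdash j}y^\lambda W_\lambda.
\end{equation}

We use the $\kappa$-classes of Arbarello and Cornalba \cite{AC1}. For $g\geq 2$ they satisfy
\begin{equation}\label{kappa}
\kappa_j=\kappa_j^\circ+\psi_1^j+\ldots+\psi_n^j
\end{equation}
on $\M_{g,n}$, where $\kappa_j^\circ$ is pulled back from $\M_g$.

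\begin{theorem}[\cite{Ig1}, \cite{Ig2}, \cite{Mon}]\label{thm_IM}
For each partition $\lambda$ of $j$ there is a polynomial $f_\lambda$ of weight $j$ in $\kappa_1,\kappa_2,\ldots$, independent of $g$ and $n$, such that $W_\lambda=f_\lambda(\kappa)$. It is a nonzero multiple of $\prod_i\kappa_{\lambda_i}$ plus a combination of monomials with fewer factors.
\end{theorem}

\begin{theorem}[\cite{Mil}, \cite{Mor}, \cite{Loo2}]\label{thm_stable}
Fix $j$ and $n$. For all large $g$, the monomials of weight $j$ in the classes $\kappa_i$ are linearly independent in $H^{2j}(\M_{g,n})$.
\end{theorem}

The tautological ring $R^\bullet(\M_{g,n})$ is the subring of cohomology generated by the $\kappa$- and $\psi$-classes, with $R^j\subset H^{2j}$.

\begin{theorem}[\cite{Loo1}, \cite{Ion}, \cite{BSZ}]\label{thm_socle}
Let $g\geq 2$. Then $R^{g-1}(\M_g)=0$, and $R^j(\M_{g,n})=0$ for $j\geq g$. The classes $\psi_1^{g-1},\ldots,\psi_n^{g-1}$ form a basis of $R^{g-1}(\M_{g,n})$. On $\M_{g,g-1}$ one has
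\[ \psi_1\cdots\psi_{g-1}=\frac{(2g-1)!!}{3^{g-1}(g-1)}\sum_{i=1}^{g-1}\psi_i^{g-1}. \]
\end{theorem}

\section{Normal forms of $\ai$-algebras}\label{sec_normal}

Here we show that, up to isomorphism, a symplectic $\ai$-algebra is a sum of Kontsevich's examples, of algebras with zero classes, and of an algebra of a type which we call residual.

\subsection{Changes of coordinates}

Let $\g_r$ be the space of cyclically invariant $r$-linear forms on $A$, that is, of noncommutative Hamiltonians of order $r$. The Poisson bracket maps $\g_r\otimes\g_s$ to $\g_{r+s-2}$ by contracting one argument of each form with the inverse inner product. The $\ai$-structure is an odd element $h=h_3+h_4+\ldots$ of $\g:=\prod_{r\geq 3}\g_r$ with $\{h,h\}=0$. Up to sign, $b:=\{h_3,-\}$ is the differential of Connes' cyclic cochain complex of the associative algebra $A$; see \cite{HL}, \cite{PS}.

\begin{lemma}\label{lem_gauge}
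Let $\g'=\prod\g'_r$ be a Lie subalgebra of $\g$ containing $h_3$, and suppose that the complex $(\g/\g',b)$ is exact in all orders $r\geq 4$. Then $A$ is isomorphic to an algebra with the same inner product and the same $h_3$, whose Hamiltonian lies in $\g'$.
\end{lemma}

\begin{proof}
Suppose that $h_3,\ldots,h_{r-1}\in\g'$, where $r\geq 4$. The equation $\{h,h\}=0$ expresses $bh_r$ through brackets of $h_4,\ldots,h_{r-1}$, so $bh_r\in\g'$. Therefore $h_r-b\varphi\in\g'$ for some even $\varphi\in\g_{r-1}$. The symplectomorphism $\exp\{\varphi,-\}$ fixes the lower terms of $h$ and replaces $h_r$ by $h_r-b\varphi$. The order of $\varphi$ grows with $r$, so the composite of these maps converges.
\end{proof}

\begin{lemma}\label{lem_split}
Suppose that $A=A'\times A''$ as an associative algebra and that $A'$ has a unit. Then $A$ is isomorphic to a direct sum of symplectic $\ai$-structures on $A'$ and $A''$, with the given products and inner products. If $h_4=0$, we can arrange that the restrictions of $h_5$ to $A'$ and $A''$ are unchanged.
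\end{lemma}

\begin{proof}
Let $\varepsilon$ be the unit of $A'$. The factors are orthogonal, since $\langle a'\varepsilon,a''\rangle=\langle a',\varepsilon a''\rangle=0$. Call a cyclic word \emph{mixed} if it has letters from both factors. By orthogonality, the forms vanishing on mixed words make up a Lie subalgebra $\g'$. The forms supported on mixed words make up a complementary subcomplex $\g''$.

Cut a mixed word into maximal strings of letters from one factor. The boundary operator acts within the strings, because $A'A''=A''A'=0$. So the mixed words with $t$ strings of each kind span the complex
\[ \big((BA'\otimes BA'')^{\otimes t}\big)_{\mathbb{Z}/t}, \]
where $B$ denotes the bar complex of nonempty words. The complex $BA'$ is acyclic because $A'$ is unital. Hence $\g''$ is exact in orders $r\geq 4$, and Lemma \ref{lem_gauge} applies. If $h_4=0$ then the first change of coordinates occurs at $r=5$. We may take $\varphi\in\g''$, and then $b\varphi$ vanishes on $A'$ and on $A''$.
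\end{proof}

Let $A$ be unital and let $D$ be a subalgebra containing the unit. A form is \emph{$D$-balanced} if it factors through the cyclic tensor power of $A$ over $D$. This means that an element of $D$ can be moved from the right of any argument to the left of the cyclically next one.

\begin{lemma}\label{lem_balanced}
If $D$ is a separable superalgebra, then $A$ is isomorphic to an algebra with the same product and inner product, all of whose forms $h_r$ are $D$-balanced.
\end{lemma}

\begin{proof}
The inner product is invariant, so $h_3$ is balanced and the contraction of two balanced forms is balanced. Thus the balanced forms make up a Lie subalgebra containing $h_3$. It remains to see that they compute the cyclic cohomology of $A$. This is well known \cite{Kad}, and the argument is the same for superalgebras. All $D$-bimodules are projective, so the bar resolution of $A$ relative to $D$ is a projective bimodule resolution. The projection from the absolute to the relative cyclic module is therefore an isomorphism on Hochschild homology. It is then an isomorphism on cyclic homology, which in characteristic zero is computed by Connes' complexes; see \cite[\S\S 1.2, 2.1, 2.2]{Lod}. Now apply Lemma \ref{lem_gauge}.
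\end{proof}

\begin{prop}\label{prop_blocks}
Let $A$ be a symplectic $\ai$-algebra.
\begin{enumerate}
\item If $A=\End(\C^{p|q})$ as an associative algebra, then $A\cong K_{p|q}(\theta,y)$ for some $\theta$ and $y$.
\item If $A$ is unital and contains an odd element $\xi$ with $\xi^2=1$, then all the classes $Z_A^k$ vanish.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Apply Lemma \ref{lem_balanced} with $D=A$. The inner product and each $h_r$ are then multiples of the supertrace of the product of their arguments. The supertrace is even and $h_r$ has parity $r-1$, so $h_r=0$ for even $r$.

(2) By Lemma \ref{lem_balanced} and Theorem \ref{thm_HL} we may assume that all $h_r$ are balanced over $D=\C[\xi]/(\xi^2-1)$. Fix a graph and a point on one of its boundary components. For $a\in D$, let $\tau(a)$ be the amplitude with multiplication by $a$ inserted at that point. All vertices and edges are balanced, so an element of $D$ can be carried once around the boundary component. This gives $\tau(aa')=(-1)^{|a||a'|}\tau(a'a)$. The amplitude is therefore $\tau(1)=\tau(\xi\xi)=-\tau(\xi\xi)=0$.
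\end{proof}

\subsection{Residual algebras}

The orthogonal complement $J^\perp$ of the radical is an ideal. The inner product identifies it with the bimodule dual to $A/J$. In particular $JJ^\perp=J^\perp J=0$, and any element of $A$ which is even and central modulo $J$ commutes with $J^\perp$.

\begin{defi}
A symplectic $\ai$-algebra is \emph{residual} if $J^\perp\subset J$ and $h_4$ vanishes when all four of its arguments lie in $J^\perp$.
\end{defi}

\begin{prop}\label{prop_decomp}
Every symplectic $\ai$-algebra $A$ is isomorphic to a direct sum of
\begin{enumerate}
\item algebras $K_{p|q}(\theta,y)$, one for each direct factor $\End(\C^{p|q})$ of the associative algebra $A$;
\item algebras whose classes all vanish;
\item a residual algebra.
\end{enumerate}
\end{prop}

\begin{proof}
We show that if $A$ is not residual, then it has a unital direct factor which is either a matrix superalgebra or has semisimple quotient $Q(r)$. In the second case the factor contains an odd square root of $1$. Indeed, an odd lift $\tilde\xi$ of $\xi$ has $\tilde\xi^2=1+x$ with $x$ nilpotent, and we take $\tilde\xi(1+x)^{-1/2}$. The result then follows from Lemma \ref{lem_split} and Proposition \ref{prop_blocks} by induction on the dimension, since a residual algebra has no simple direct factor.

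If the image of an ideal in $A/J$ contains a simple factor $S$, then the ideal contains an even idempotent $\varepsilon$ lifting the unit of $S$. This idempotent is central modulo $J$, so
\begin{equation}\label{peirce}
\varepsilon A(1-\varepsilon)\subset\varepsilon J(1-\varepsilon),\qquad(1-\varepsilon)A\varepsilon\subset(1-\varepsilon)J\varepsilon.
\end{equation}

Suppose first that $J^\perp\not\subset J$. Then we can choose $\varepsilon\in J^\perp$, and so $\varepsilon J=J\varepsilon=0$. By \eqref{peirce} the idempotent $\varepsilon$ is central, and $\varepsilon A\cong S$ is a direct factor.

Suppose next that $J^\perp\subset J$, but that $h_4$ does not vanish on $J^\perp$. Products of elements of $J^\perp$ are now zero. For $s_i\in J^\perp$ and $f\in A$, equation \eqref{cocycle} therefore gives
\begin{equation}\label{soclerel}
f\,m_3(s_1,s_2,s_3)\equiv\pm m_3(fs_1,s_2,s_3)\pmod{J^\perp}.
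\end{equation}
There is a similar congruence with $f$ on the right. Taking $f\in J$, we see that $m_3(s_1,s_2,s_3)$ lies in the ideal
\[ I:=\{a\in A:\ Ja+aJ\subset J^\perp\}. \]
Taking $f$ even and pairing with $s_4\in J^\perp$, we get $h_4(s_1,s_2,s_3,s_4f)=h_4(fs_1,s_2,s_3,s_4)$. By cyclic symmetry the same holds between any two adjacent arguments.

Let $f_\alpha$ be the diagonal matrix units of the simple factors of $A/J$. By the last identity, $h_4(s_1,s_2,s_3,s_4)\neq 0$ for some $s_i\in f_{\alpha_i}J^\perp f_{\alpha_{i+1}}$, with $i$ read modulo $4$. These four idempotents must belong to a single factor $S$. If $S$ were $\End(\C^{p|q})$, then $s_i$ would have parity $|\alpha_i|+|\alpha_{i+1}|$, where $|\alpha|$ is the parity of the corresponding basis vector. The total parity would be even, which is impossible as $h_4$ is odd. So $S=Q(r)$.

The element $m_3(s_1,s_2,s_3)\in I$ has a nonzero component in $S$, as it pairs nontrivially with $s_4$. Hence we can choose $\varepsilon\in I$ lifting the unit of $S$. Then $\varepsilon J$ and $J\varepsilon$ lie in $J^\perp$, with which $\varepsilon$ commutes. By \eqref{peirce}, $\varepsilon$ is central, and $\varepsilon A$ is the required factor.
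\end{proof}

\section{Feynman amplitudes of residual algebras}\label{sec_feynman}

The aim of this section is to prove that a residual algebra has zero amplitude on every graph in the range \eqref{range}. We first translate the problem into the existence of a certain grading, and then construct the grading by contradiction.

\subsection{Labelled graphs}

\begin{defi}
A \emph{labelled graph} is a connected ribbon graph with vertices of valency $1$, $3$ and $4$, together with a parity for each edge and a vector $v\in A$ for each univalent vertex. Its amplitude is formed by placing $\langle v,-\rangle$, $h_3$ and $h_4$ at the vertices and contracting along each edge with the even or odd block of the inverse inner product, as prescribed. We write $k(\Gamma)$ for the number of $4$-valent vertices and $\chi(\Gamma)$ for the Euler characteristic.
\end{defi}

Since all parities are fixed, the Koszul signs affect such an amplitude only by an overall sign, which will not matter.

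Deleting the vertices of valency $1$ and $4$ breaks a labelled graph into \emph{pieces}. A piece is a connected trivalent graph with loose ends, or a single edge with two loose ends. Its amplitude is a multilinear function of \emph{inputs} from $A$, one for each loose end. A univalent vertex supplies its vector as an input. A $4$-valent vertex supplies the four factors of the tensor $T\in A^{\otimes 4}$ which corresponds to $h_4$ under the inner product.

\begin{lemma}\label{lem_pieces}
Let $A$ be an associative algebra with a nondegenerate invariant inner product.
\begin{enumerate}
\item A piece which is a tree, with inputs $c_1,\ldots,c_m$ of the prescribed parities in cyclic order, has amplitude zero or $\pm\langle c_1\cdots c_{m-1},c_m\rangle$, according to its labels.
\item The amplitude of a piece with exactly one cycle depends only on its inputs modulo $J$.
\item If $J^\perp\subset J$, then a labelled graph with $k=0$ and $\chi<0$ has amplitude zero.
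\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is associativity. In (2), the amplitude is up to sign the trace of a composite of parity projections and of left and right multiplications by products of the inputs. If one input lies in $J$, this operator maps $A$ to $J$ and $J^i$ to $J^{i+1}$. So it is nilpotent and has trace zero.

In (3) the graph has at least two independent cycles. Cut edges until it is connected with exactly one cycle. A cut edge supplies two inputs, given by a block of the inverse inner product. This tensor lies in $J\otimes A+A\otimes J$, because the inner product vanishes on $J^\perp\times J^\perp$. Now use (2).
\end{proof}

\subsection{Gradings}

\begin{defi}
Let $d>0$ be rational. A \emph{$d$-grading} of $A$ is a decomposition $A=\bigoplus_w A^w$ into $\mathbb{Z}/2$-graded subspaces, indexed by rational \emph{weights} $w\in[0,1]$, with the following properties.
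\begin{enumerate}
\item $A^w$ is orthogonal to $A^{w'}$ unless $w+w'=1$.
\item $h_3$ vanishes on arguments of total weight greater than $1$.
\item $h_4$ vanishes on arguments of total weight greater than $1+1/d$.
\end{enumerate}
\end{defi}

Let $G=O(A_{\mathrm{even}})\times Sp(A_{\mathrm{odd}})$, and let
\[ U:=(A^*)^{\otimes 3}\oplus(A^*)^{\otimes 4}\oplus(A^*)^{\oplus\dim A}. \]
Let $u\in U$ be the point given by $h_3$, $h_4$ and a basis of $A^*$. By Weyl's first fundamental theorem for the orthogonal and symplectic groups \cite{Weyl}, the ring $\C[U]^G$ is generated by the connected complete contractions. We call these \emph{graph functions}. Their values at $u$ are, up to sign, amplitudes of labelled graphs.

\begin{lemma}\label{lem_HM}
Suppose that $k(\Gamma)+d\chi(\Gamma)\geq 0$ for every labelled graph $\Gamma$ with nonzero amplitude. Then $A$ has a $d$-grading.
\end{lemma}

\begin{proof}
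Let $\C^\times$ act on the three summands of $U$ with the exponents $-M/2$, $M(1/d-1)$ and $M/2$, where $M$ is a positive integer clearing denominators. A labelled graph with $V_i$ vertices of valency $i$ has $\chi=V_1/2-V_3/2-V_4$. So its graph function is homogeneous of exponent $M(\chi+k/d)$. By hypothesis, every $G$-invariant polynomial of negative exponent vanishes at $u$.

Let $G\times\C^\times$ act on $U\times\C$, with $\C^\times$ acting on the last coordinate $z$ with exponent $1$. An invariant polynomial vanishing on $U\times\{0\}$ has the form $\sum_{i\geq 1}F_iz^i$, where $F_i\in\C[U]^G$ has exponent $-i$. It therefore vanishes at $(u,1)$. Invariants separate disjoint closed invariant sets, so the closure of the orbit of $(u,1)$ meets $U\times\{0\}$. By the Hilbert-Mumford theorem \cite[Theorem 1.4]{Kempf} there is a one-parameter subgroup $t\mapsto(\gamma(t),t^m)$ along which $(u,1)$ has a limit in $U\times\{0\}$ as $t\to 0$. Necessarily $m>0$.

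Let $A^w$ be the subspace on which $\gamma(t)$ acts by $t^{mM(w-1/2)}$. Property (1) holds because $\gamma(t)\in G$. Consider the components of $h_3$, of $h_4$ and of a linear form on arguments of total weight $W$. They are multiplied by $t$ to the powers
\[ mM(1-W),\qquad mM(1+1/d-W),\qquad mM(1-W) \]
respectively. Since the limit exists, (2) and (3) hold and all weights are at most $1$. By (1) they are then at least $0$.
\end{proof}

\subsection{The vanishing theorem}

\begin{prop}\label{prop_half}
If $A$ is residual, then $2k(\Gamma)+\chi(\Gamma)\geq 0$ for every labelled graph $\Gamma$ with nonzero amplitude.
\end{prop}

\begin{proof}
We assume that the inequality fails for some graph, and derive a contradiction in four steps.

\smallskip
\emph{Step 1: an extremal graph.} By Hilbert's theorem, finitely many graph functions generate $\C[U]^G$. The numbers $k$ and $\chi$ define a bigrading of this ring. So the pair $(k,\chi)$ of any graph with nonzero amplitude is a sum of the pairs of generators which do not vanish at $u$. Among the nonvanishing generators with $\chi<0$, choose one, $\Gamma$, for which $d:=-k/\chi$ is least. Then $k+d\chi\geq 0$ for every graph with nonzero amplitude. Our assumption gives $d<1/2$, and Lemma \ref{lem_pieces} (3) gives $d>0$. By Lemma \ref{lem_HM} there is a $d$-grading of $A$. The graph $\Gamma$ has nonzero amplitude and satisfies
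\[ k(\Gamma)>0,\qquad k(\Gamma)+d\chi(\Gamma)=0. \]

\smallskip
\emph{Step 2: leading terms.} The product does not lower weights, and $m_3$ lowers them by at most $1/d$. Let $\circ$ be the part of the product which preserves weights, and let $\nu$ be the part of $m_3$ which lowers them by exactly $1/d$. Taking the components of lowest weight in the corresponding identities for $A$, we see that $\circ$ is associative, that the inner product is invariant for it, and that $\circ$ and $\nu$ satisfy \eqref{cocycle}.

Expand the amplitude of $\Gamma$ in a homogeneous basis. The two ends of an edge have total weight $1$. In a nonzero term, the arguments at a vertex of valency $1$ or $3$ have total weight at most $1$, and those at a $4$-valent vertex have total weight at most $1+1/d$. Adding up gives $E\leq V+k/d$, which is an equality for $\Gamma$. So all the bounds are attained. Consequently the amplitude is unchanged if we replace the product by $\circ$, the operation $m_3$ by $\nu$, and the vectors at the univalent vertices by their components of weight $0$. We make these replacements until the end of Step 3. The tensor $T$ is now homogeneous of total weight
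\[ \sigma:=4-(1+1/d)=3-1/d<1. \]

Split each copy of $T$ according to the weights of its four factors. Select one component at each $4$-valent vertex in such a way that the amplitude remains nonzero. Every input of every piece now has a definite weight, and we let $\alpha$ be the largest of these weights. The same count as above shows that the weights of the inputs of a piece add up to its Euler characteristic. Hence each piece is either a tree whose inputs have total weight $1$, or has one cycle and all its inputs of weight $0$.

\smallskip
\emph{Step 3: $\alpha=0$.} Suppose that $\alpha>0$. At some vertex the selected component is, after a rotation, a tensor
\[ T'=\sum a_0\otimes a_1\otimes a_2\otimes a_3\in A^{w_0}\otimes A^{w_1}\otimes A^{w_2}\otimes A^{w_3},\qquad w_2=\alpha. \]
Here $w_0+w_1+w_2+w_3=\sigma$, and for $b_i\in A^{1-w_i}$ we have
\[ \nu(b_1,b_2,b_3)=\sum\pm\, a_0\,\langle a_1,b_1\rangle\langle a_2,b_2\rangle\langle a_3,b_3\rangle. \]
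Apply \eqref{cocycle} to $f\in A^t$ and $b_1,b_2,b_3$. The products $b_1\circ b_2$ and $b_2\circ b_3$ vanish, since their weights exceed $1$. The element $\nu(f,b_1,b_2)$ has weight $t-1+w_0+w_3$, and vanishes if this is negative. Therefore
\begin{equation}\label{slide}
f\circ\nu(b_1,b_2,b_3)=\pm\nu(f\circ b_1,b_2,b_3)\qquad\text{for } t<1-w_0-w_3.
\end{equation}

We draw two conclusions. First take $t=0$ and $f$ even. Equation \eqref{slide}, applied to $T'$ and to a rotation of it, gives
\begin{equation}\label{corner}
\begin{split}
\sum (f\circ a_0)\otimes a_1\otimes a_2\otimes a_3&=\sum a_0\otimes(a_1\circ f)\otimes a_2\otimes a_3,\\
\sum a_0\otimes(f\circ a_1)\otimes a_2\otimes a_3&=\sum a_0\otimes a_1\otimes(a_2\circ f)\otimes a_3.
\end{split}
\end{equation}
Second, take $t$ in the open interval
\[ I:=(w_1,\ 1-w_0-w_3), \]
whose length is $1-\sigma+\alpha>\alpha$. Then $f\circ b_1$ has weight greater than $1$, so both sides of \eqref{slide} vanish. We may therefore assume that every $a_0$ lies in
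\[ \ann:=\{z\in A^{w_0}:\ A^t\circ z=0\text{ for all }t\in I\}. \]

We claim that if $z\in\ann$, and $c_1,\ldots,c_m$ have weights at most $\alpha$ and total weight $1-w_0$, then
\begin{equation}\label{gap}
\langle c_1\circ\cdots\circ c_m,z\rangle=0.
\end{equation}
Indeed, as $j$ decreases from $m+1$ to $1$, the total weight of $c_j,\ldots,c_m$ rises from $0$ to $1-w_0$ in steps of at most $\alpha$. The interval $I$ lies strictly between these two values and is longer than $\alpha$. So the total weight lies in $I$ for some $j$ with $1<j\leq m$. Then $c_j\circ\cdots\circ c_m\circ z=0$, and \eqref{gap} follows from the invariance of the inner product.

By \eqref{gap} and Lemma \ref{lem_pieces} (1), the factor $a_0$ cannot be an input of a tree. So it enters a piece with one cycle, and $w_0=0$. It follows that $\ann$ is a two-sided ideal of the algebra $(A^0,\circ)$. Let $R$ be the radical of that algebra. Choose an even element $\varepsilon\in\ann$ whose class is the unit of the semisimple algebra $(\ann+R)/R$, taking $\varepsilon=0$ if this algebra is zero. Then $\varepsilon$ is central in $A^0/R$, and $\varepsilon\circ z\equiv z$ modulo $R$ for all $z\in\ann$. The space $R\oplus\bigoplus_{w>0}A^w$ is a nilpotent ideal of $(A,\circ)$. By Lemma \ref{lem_pieces} (2), a piece with one cycle therefore sees its inputs only modulo $R$.

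So the amplitude is unchanged if we replace $a_0$ by $\varepsilon\circ a_0$. By \eqref{corner} we may instead replace $a_1$ by $a_1\circ\varepsilon$. If $a_1$ enters a tree, the amplitude of that tree becomes a multiple of $\langle c_1\circ\cdots\circ c_m,\varepsilon\rangle$ with $c_m=a_1$, and this vanishes by \eqref{gap}. Hence $a_1$ enters a piece with one cycle, and we may replace $a_1\circ\varepsilon$ by $\varepsilon\circ a_1$. By \eqref{corner} again, we may instead replace $a_2$ by $a_2\circ\varepsilon$. But $a_2$ has weight $\alpha>0$, so it enters a tree, and the amplitude vanishes by \eqref{gap}. This contradiction shows that $\alpha=0$.

\smallskip
\emph{Step 4: conclusion.} As all inputs have weight $0$, no piece is a tree. So every piece of $\Gamma$ has exactly one cycle. Now return to the original product and the original tensor $T$. By Lemma \ref{lem_pieces} (2), the amplitude of $\Gamma$ depends only on the image of $T$ in $(A/J)^{\otimes 4}$. This image is the restriction of $h_4$ to $J^\perp$, which is zero. Since $k(\Gamma)>0$, the amplitude of $\Gamma$ vanishes, contrary to its choice.
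\end{proof}

\begin{theorem}\label{thm_vanish}
Let $A$ be residual. Then every connected ribbon graph of degree $k$ with $2k<2g-2+n$ has amplitude zero.
\end{theorem}

\begin{proof}
By Proposition \ref{prop_half} and Lemma \ref{lem_HM}, $A$ has a $\frac12$-grading. We claim that, for every $r\geq 3$, the form $h_r$ vanishes on arguments of total weight greater than $1+2(r-3)$. For $r=3$ and $r=4$ this is part of the definition. For $r\geq 5$ it holds because weights are at most $1$ and $r\leq 1+2(r-3)$. Adding the weights of all half-edges in a nonzero term of an amplitude gives $E\leq V+2k$, that is, $e\leq 2k$.
\end{proof}

\section{Classifying characteristic classes}\label{sec_classes}

We now combine the two preceding sections to compute the classes of an arbitrary algebra, and then read off when they coincide and what they span.

\subsection{The spectrum of an $\ai$-algebra}

Reversing the parity of $\C^{p|q}$ changes the sign of the supertrace, so $K_{p|q}(\theta,y)\cong K_{q|p}(-\theta,y)$. We may therefore always assume that $p\geq q$.

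\begin{defi}
Decompose $A$ as in Proposition \ref{prop_decomp}. The \emph{spectrum} of $A$ is the list, with multiplicities, of the triples $(p-q,\theta,y)$ belonging to the summands $K_{p|q}(\theta,y)$ with $p>q$.
\end{defi}

Theorem \ref{thm_converse} will show that the spectrum does not depend on the decomposition. Any finite list of triples $(N,\theta,y)$, with $N$ a positive integer and $\theta\neq 0$, is the spectrum of a sum of algebras $K_{N|0}(\theta,y)$.

\begin{theorem}\label{thm_formula}
Let $A$ be any symplectic $\ai$-algebra and suppose that $2k<2g-2+n$. If $k$ is odd then $Z_A^k=0$. If $k=2j$ then
\[ Z_A^k=\sum_{(N,\theta,y)}N^n\,\theta^{2g-2+n}\sum_{\lambda\vdash j}y^\lambda f_\lambda(\kappa)\ \in H^k(\M_{g,n}), \]
where the first sum runs over the spectrum of $A$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm_HL}, $Z_A^k$ is the sum of the classes of the summands in Proposition \ref{prop_decomp}. Those of the second kind contribute nothing. The residual summand contributes nothing by Theorem \ref{thm_vanish}. The contributions of the summands $K_{p|q}(\theta,y)$ are given by \eqref{simpleformula} and Theorem \ref{thm_IM}. They vanish when $p=q$, since $n\geq 1$.
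\end{proof}

\subsection{Algebras with the same classes}

\begin{theorem}\label{thm_converse}
For symplectic $\ai$-algebras $A$ and $B$ the following are equivalent.
\begin{enumerate}
\item $A$ and $B$ have the same spectrum.
\item $Z_A^k=Z_B^k$ on $\M_{g,n}$ whenever $2k<2g-2+n$.
\item For each $k$ and $n$, we have $Z_A^k=Z_B^k$ on $\M_{g,n}$ for all large $g$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{thm_formula} shows that (1) implies (2), and (2) clearly implies (3). Assume (3). Let $\mu(N,\theta,y)$ be the multiplicity of a triple in the spectrum of $A$ minus its multiplicity in that of $B$. By Theorems \ref{thm_IM} and \ref{thm_stable}, the classes $f_\lambda(\kappa)$ with $\lambda\vdash j$ are linearly independent for large $g$. So for each $\lambda$ and each $n\geq 1$, Theorem \ref{thm_formula} gives
\[ \sum\mu(N,\theta,y)\,(N\theta)^n(\theta^2)^{g-1}y^\lambda=0 \]
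for large $g$. As a function of $g$, the left side is a finite sum of geometric progressions with nonzero ratios. Hence it vanishes for every $g$.

This says that the combination of point evaluations at the points $(N\theta,\theta^2,y_1,y_2,\ldots)$, with coefficients $N\theta\,\mu(N,\theta,y)$, kills every monomial. Since $N>0$, distinct triples give distinct points. Evaluations at finitely many distinct points are linearly independent on polynomials, so $\mu=0$.
\end{proof}

\subsection{The span of the characteristic classes}

\begin{cor}\label{cor_span}
If $2k<2g-2+n$, then the classes $Z_A^k$ of all symplectic $\ai$-algebras span exactly the space of polynomials of degree $k$ in the $\kappa$-classes of $\M_{g,n}$. In particular:
\begin{enumerate}
\item For $g\geq 3$, the class $\psi_1+\ldots+\psi_n\in H^2(\M_{g,n})^{S_n}$ is not a linear combination of classes $Z_A^2$.
\item For $g\geq 2$ and $n\geq 2g-1$, a tautological class of any degree $k$ is a linear combination of classes $Z_A^k$ if and only if it is a polynomial in the $\kappa$-classes.
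\end{enumerate}
\end{cor}

\begin{proof}
By Theorem \ref{thm_formula} the span consists of polynomials in the $\kappa$-classes. It contains each $f_\lambda(\kappa)$, as one sees by varying $y$ in $K_{1|0}(1,y)$. The $f_\lambda$ span all such polynomials by Theorem \ref{thm_IM}.

For (1), note that $2g-2+n>4$, and that $\kappa_1,\psi_1,\ldots,\psi_n$ are linearly independent when $g\geq 3$ \cite{AC2}. For (2), a nonzero tautological class has degree $k\leq 2g-2$ by Theorem \ref{thm_socle}, and then $2k<2g-2+n$.
\end{proof}

\section{The boundary of the range}\label{sec_sharp}

In this final section we show that the spectrum no longer determines the classes when $2k=2g-2+n$.

For $\tau\in\C$ let $A_\tau$ be the purely even algebra $\C[x]/(x^2-\tau)$, and let $\langle a,b\rangle$ be the coefficient of $x$ in $ab$. Put $m_4(x,x,x,x)=1$, and let $m_4$ vanish if any argument is $1$. Put $m_r=0$ for $r\neq 2,4$. The operation $m_4$ is a Hochschild cocycle, since its coboundary is normalised and takes the value $x-x=0$ on $(x,x,x,x,x)$. Its composites with itself vanish because its values are scalars. The only nonzero value of $h_5$ on the basis $1,x$ is $h_5(x,x,x,x,x)=1$. So $A_\tau$ is a symplectic $\ai$-algebra. The algebra $A_0$ has no simple direct factor, so its spectrum is empty.

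\begin{theorem}\label{thm_sharp}
Let $g\geq 2$ and $n=k=2g-2$, so that $2k=2g-2+n$. Then $Z^k_{A_0}\neq 0$ in $H^k(\M_{g,n})$.
\end{theorem}

\begin{proof}
Fix $g$, put $j:=g-1$, and let $n\geq 2$ be any even number for the moment.

We first find how $Z^{2j}_{A_\tau}$ depends on $\tau$. A contributing graph has $j$ vertices of valency $5$, and $2e-2j$ vertices in all. In a nonzero term of its amplitude, each edge carries $1$ at one end and $x$ at the other. Suppose that $s$ trivalent vertices carry $(1,1,x)$, each contributing $1$, and that $t$ carry $(x,x,x)$, each contributing $\tau$. No other trivalent vertices occur. Then
\[ 2s=s+3t+5j,\qquad s+t+j=2e-2j, \]
so $2t=e-4j=n-(2g-2)$. It follows that
\begin{equation}\label{taudep}
Z^{2j}_{A_1}=0\quad\text{for } n<2g-2,\qquad\qquad Z^{2j}_{A_1}=Z^{2j}_{A_0}\quad\text{for } n=2g-2.
\end{equation}

The algebra $A_1$ is semisimple, with idempotents $\varepsilon_\pm=(1\pm x)/2$. We have $\langle\varepsilon_\pm,\varepsilon_\pm\rangle=\pm\frac12$ and $h_5(\varepsilon_\pm,\ldots,\varepsilon_\pm)=\pm\frac1{32}$. By Lemma \ref{lem_split},
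\[ A_1\cong K_{1|0}(2,y^+)\oplus K_{1|0}(-2,y^-),\qquad y_1^+=y_1^-=\tfrac1{16}. \]
As $e$ is even, \eqref{simpleformula} and Theorem \ref{thm_IM} give
\begin{equation}\label{Pdef}
Z_{A_1}^{2j}=2^eP(\kappa),\qquad P:=\sum_{\lambda\vdash j}\big((y^+)^\lambda+(y^-)^\lambda\big)f_\lambda.
\end{equation}
The polynomial $P$ does not depend on $n$. The monomial $\kappa_1^j$ occurs in $f_\lambda$ only for $\lambda=(1,\ldots,1)$, so its coefficient $c$ in $P$ is nonzero.

By Theorem \ref{thm_socle} there is a linear form $L$ on $R^j(\M_{g,n})$ sending each $\psi_i^j$ to $1$. It is invariant under $S_n$. It is also compatible with the forgetful maps, since these preserve the $\psi$-classes on the open moduli spaces. Substitute \eqref{kappa} into $P$ and expand in monomials in the classes $\kappa_i^\circ$ and $\psi_i$. Grouping the monomials by the set of marked points whose $\psi$-classes occur, we obtain
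\[ L\big(P(\kappa)\big)=\ell(n):=\sum_{r=0}^{j}c_r\binom nr, \]
with constants $c_r$ independent of $n$. We have $c_0=0$ because $R^j(\M_g)=0$. The only monomial involving $j$ given points is the product of their $\psi$-classes, and it arises only from $\kappa_1^j$. Therefore
\[ c_j=j!\,c\,L(\psi_1\cdots\psi_j)=j!\,c\,\frac{(2g-1)!!}{3^{g-1}}\neq 0. \]

So $\ell$ is a polynomial of degree exactly $g-1$. It vanishes at $n=0$. By \eqref{taudep} and \eqref{Pdef} it also vanishes at $n=2,4,\ldots,2g-4$. This accounts for all of its $g-1$ roots, so $\ell(2g-2)\neq 0$. Thus $P(\kappa)\neq 0$ on $\M_{g,2g-2}$, and the theorem follows from \eqref{taudep} and \eqref{Pdef}.
\end{proof}

\begin{rem}
The algebra $A_0$ and the zero algebra have the same spectrum. So the inequality $2k<2g-2+n$ cannot be relaxed in Theorem \ref{thm_formula} or Theorem \ref{thm_converse}, even for large $g$. The class found in Theorem \ref{thm_sharp} is nevertheless a polynomial in the $\kappa$-classes. We do not know whether the first assertion of Corollary \ref{cor_span} holds in all degrees.
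\end{rem}

\end{document}
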